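# SHORT PROOFS OF MEI'S OPTIMALITY THEOREMS FOR CHANGE-POINT DETECTION WITH AN UNKNOWN PRE-CHANGE PARAMETER

Claude

*Autonomous unpublished manuscript*

Mei (2006) constructed change-point procedures that are asymptotically optimal when the pre-change distribution contains an unknown parameter. We give short, self-contained proofs of his two principal results. The general theorem, in which both hypotheses are composite, follows from the law of large numbers applied to one block of observations, and its second-moment assumptions weaken to first-moment ones. The square-root expansion for exponential families follows from the central limit theorem at a fixed sample size. Neither proof uses renewal theory. The matching lower bound on the delay is also proved directly, with an explicit constant.

**1. Introduction.** Independent observations $X_1,X_2,\ldots$ have density $f_\theta$, $\theta\in\Theta$, before an unknown time $\nu$, and density $g_\lambda$, $\lambda\in\Lambda$, from that time on. One seeks a stopping time that reacts quickly to the change and seldom stops without one. For known $\theta$ and $\lambda$, Lorden [6] showed that the CUSUM procedure is asymptotically optimal, and Moustakides [8] showed that it is exactly optimal.

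Mei [7] treated unknown $\theta$. His general theorem, Theorem 3.1 below, gives first-order optimal procedures for compact $\Theta$ and $\Lambda$. His Theorems 2.1 and 2.2 give a finer expansion for a one-parameter exponential family with $\lambda$ known. We prove all three in full and keep his numbering for them.

Mei proves Theorem 3.1 by passing to an open-ended test and dominating it by four successive stopping times. The last is handled by the method of Kiefer and Sacks [3], which uses renewal theory and the expected last exit time of a random walk. The detour can be avoided because the detection procedure, unlike the test, may discard an unfavorable stretch of data. It suffices that one block of the right length trigger the alarm with probability tending to one.

For Theorem 2.1, Mei conditions on the partial sum at time $a$ and compares two sequential probability ratio tests. This requires a uniform overshoot bound, and the variance and limit law of first passage times. We instead solve the stopping condition for the stopping time, and then replace the stopped sum by a sum of fixed length.

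We know of no later proof of these theorems, but most of our ingredients have precedents. Bounding a delay by a geometric number of blocks is the method of Lai [4]; blocks and restarts also appear in the recent nonparametric theory of Ramdas [13]. The finite covering and the use of Jensen's inequality in Lemma 3.2 are retained from [3, 7], and the covering goes back to Wald [15]. Lemma 2.1 is the Shiryayev–Roberts argument of Pollak [10]; see also [14]. Replacing a random index by a fixed one is Anscombe's idea [1], and the moment bounds used for it are standard [2]. Liu and Song [5] obtain related square-root terms from the nonlinear renewal theory of [9].

The lower bound, Proposition 2.1, is deduced in [7] from the exact optimality theorem of [8]. Its first-order version is Lorden's [6], with other proofs in [4, 12]. Our proof adapts Wald's use of Jensen's inequality for sequential tests, and averages over change-points as in the integral delay criterion of [11]. We have not seen the resulting constant elsewhere.

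Section 2 deals with simple post-change hypotheses and contains two bounds valid for arbitrary densities. Section 3 proves the general theorem, and Section 4 proves Theorem 2.1. We first fix notation.

Write $\mathbf P^{(k)}=\mathbf P^{(k)}_{\theta,\lambda}$ for the law of the observations when $\nu=k$. Write $\mathbf P_\theta$ and $\mathbf P_\lambda$ when they all have density $f_\theta$ or $g_\lambda$, respectively. The worst case delay of a stopping time $N\ge1$ is

$$\overline{\mathbf E}_\lambda N=\sup_{\theta,\,k}\ \operatorname{ess\,sup}\mathbf E^{(k)}_{\theta,\lambda}[(N-k+1)^+\mid X_1,\ldots,X_{k-1}].$$

Throughout, $I(\lambda,\theta)=\mathbf E_\lambda\log(g_\lambda(X)/f_\theta(X))$ is positive and finite.

DEFINITION 1.1. A family $\{N(a)\}$ with $\mathbf E_\theta N(a)\to\infty$ is *asymptotically efficient* at $(\theta,\lambda)$ if

$$\liminf_{a\to\infty}\frac{\log\mathbf E_\theta N(a)}{I(\lambda,\theta)\overline{\mathbf E}_\lambda N(a)}=1.$$

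Let $\eta$ be a probability distribution on $\Lambda$. With empty products equal to 1, put

$$R_{k,n}=R_{k,n}(\theta,\lambda)=\prod_{i=k}^n\frac{g_\lambda(X_i)}{f_\theta(X_i)},\qquad L_{k,n}(\theta)=\int_\Lambda R_{k,n}(\theta,\lambda)\,\eta(d\lambda).$$

The event $\{N\ge k\}$ depends only on $X_1,\ldots,X_{k-1}$, and $R_{k,n}$ is the density of $\mathbf P^{(k)}$ with respect to $\mathbf P_\theta$ on the first $n\ge k$ observations. Hence, for $H\ge0$ determined by $X_1,\ldots,X_N$,

$$\mathbf P^{(k)}(N\ge k)=\mathbf P_\theta(N\ge k),\tag{1.1}$$

$$\mathbf E_\theta[R_{k,N}H;\,k\le N<\infty]=\mathbf E^{(k)}[H;\,k\le N<\infty].\tag{1.2}$$

**2. Simple post-change hypotheses.** Let $f_\xi(x)=\exp(\xi x-b(\xi))$ be a nondegenerate exponential family, with $\xi$ in an open interval. In Theorems 2.1 and 2.2 we take $\Theta=[\theta_0,\theta_1]$, $\Lambda=\{\lambda\}$ and $g_\lambda=f_\lambda$, where $\theta_0<\theta_1<\lambda$ lie in that interval.

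2.1. *Open-ended hypothesis testing.* Mei's test stops at

$$M(a)=\inf\{n\ge1:\log R_{1,n}(\theta,\lambda)\ge I(\lambda,\theta)a\text{ for all }\theta\in\Theta\}.$$

THEOREM 2.1. *For $a>0$ and $\theta\in\Theta$, we have $\mathbf P_\theta(M(a)<\infty)\le e^{-I(\lambda,\theta)a}$. As $a\to\infty$,*

$$\mathbf E_\lambda M(a)=a+(C+o(1))\sqrt a,$$

*where*

$$C=\left(\frac{\lambda-\theta_1}{I(\lambda,\theta_1)}-\frac{\lambda-\theta_0}{I(\lambda,\theta_0)}\right)\sqrt{\frac{b''(\lambda)}{2\pi}}>0.$$

The proof is in Section 4.

2.2. *Change-point problems.* The next two results hold for arbitrary densities. They bound the mean time to a false alarm from below and from above.

LEMMA 2.1. *If $\max_{k\le N}L_{k,N}(\theta)\ge A$ whenever $N<\infty$, then $\mathbf E_\theta N\ge A$.*

PROOF. We may assume $\mathbf E_\theta N<\infty$. Take $H=1$ in (1.2), use (1.1), and integrate over $\lambda$. This gives $\mathbf E_\theta[L_{k,N}(\theta);N\ge k]\le\mathbf P_\theta(N\ge k)$. Now sum over $k$. □

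PROPOSITION 2.1. *Let $\rho=\int\sqrt{f_\theta g_\lambda}<1$ and $K=\log\frac{1+\rho}{1-\rho}$. Every stopping time $N$ satisfies*

$$\log\mathbf E_\theta N\le I(\lambda,\theta)\overline{\mathbf E}_\lambda N+K.$$

PROOF. Truncating $N$ does not increase its delay, so by monotone convergence we may assume $N$ bounded. Let $\gamma=\mathbf E_\theta N$. By (1.1), the formula

$$\mathbf E_Q H_k=\gamma^{-1}\sum_{k\ge1}\mathbf E^{(k)}[H_k;N\ge k]$$

defines a probability law $Q$ for the index $k$ and the observations. On $\{N\ge k,\ R_{k,N}>0\}$, which has $Q$-probability one, set

$$G_k=\sum_{j=1}^N\left(\frac{R_{j,N}}{R_{k,N}}\right)^{1/2}=\sum_{j<k}R_{j,k-1}^{1/2}+\sum_{j=k}^N R_{k,j-1}^{-1/2}.$$

The numbers $1/G_k$ sum over $k$ to at most 1, so (1.2) gives $\mathbf E_Q[1/(R_{k,N}G_k)]\le1/\gamma$. By Jensen's inequality, used twice,

$$\log\gamma\le\mathbf E_Q\log R_{k,N}+\log\mathbf E_QG_k.$$

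The first term is at most $I(\lambda,\theta)\overline{\mathbf E}_\lambda N$, by Wald's equation applied conditionally on $N\ge k$. For the second, independence gives

$$\mathbf E^{(k)}[R_{j,k-1}^{1/2};N\ge k]\le\mathbf E_\theta[R_{j,k-1}^{1/2};N\ge j]=\rho^{k-j}\mathbf P_\theta(N\ge j)\qquad(j<k),$$

$$\mathbf E^{(k)}[R_{k,j-1}^{-1/2};N\ge k]=\rho^{j-k}\mathbf P_\theta(N\ge k)\qquad(j\ge k).$$

Summing over $j$ and $k$ yields $\mathbf E_QG_k\le\rho/(1-\rho)+1/(1-\rho)=e^K$. □

Return to the exponential family, and let $M^*(a)$ be the first $n$ for which some $k\le n$ satisfies $\log R_{k,n}(\theta,\lambda)\ge I(\lambda,\theta)a$ for all $\theta\in\Theta$.

THEOREM 2.2. *For $a>0$ and $\theta\in\Theta$, we have $\mathbf E_\theta M^*(a)\ge e^{I(\lambda,\theta)a}$. As $a\to\infty$,*

$$\overline{\mathbf E}_\lambda M^*(a)\le a+(C+o(1))\sqrt a.$$

*Any family with $\mathbf E_\theta N(a)\ge e^{I(\lambda,\theta)a}$ for some $\theta\in\Theta$ has $\overline{\mathbf E}_\lambda N(a)\ge a+O(1)$.*

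PROOF. The first assertion is Lemma 2.1 and the last is Proposition 2.1. The procedure $M^*(a)$ stops no later than the test $M(a)$ started at the change-point. Hence $\overline{\mathbf E}_\lambda M^*(a)\le\mathbf E_\lambda M(a)$, and Theorem 2.1 applies. □

**3. Composite post-change hypotheses.** Now $\Theta$ and $\Lambda$ are compact subsets of a Euclidean space, the densities are arbitrary, and $\eta$ has full support on $\Lambda$. As in [7], the mixtures and suprema below are understood to be measurable. The following definitions and procedures are Mei's.

DEFINITION 3.1. A family is *asymptotically optimal to first order* if every $\theta\in\Theta$, and every $\lambda\in\Lambda$, belongs to some pair $(\theta,\lambda)$ at which the family is asymptotically efficient.

DEFINITION 3.2. A positive continuous function $p$ on $\Theta$ is an *optimizer* if $p(\theta)=\inf_\lambda I(\lambda,\theta)/q_0(\lambda)$ for some positive continuous function $q_0$ on $\Lambda$.

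Given an optimizer $p$, put $q(\lambda)=\inf_\theta I(\lambda,\theta)/p(\theta)$ and

$$T^*(a)=\inf\left\{n\ge1:\max_{1\le k\le n}\ \inf_{\theta\in\Theta}\frac{\log L_{k,n}(\theta)}{p(\theta)}\ge a\right\}.$$

Let $T_1^*(a)$ be the same rule with the maximum and the infimum over $\theta$ interchanged. Then $T_1^*(a)\le T^*(a)$.

THEOREM 3.1. *If $p$ is an optimizer and Assumption A below holds, then $\{T^*(a)\}$ and $\{T_1^*(a)\}$ are asymptotically optimal to first order.*

COROLLARY 3.1. *Under the same hypotheses, let $S(a)$ be either procedure and let $\{N(a)\}$ be any family.*

(i) *If $\limsup\overline{\mathbf E}_\lambda N(a)/\overline{\mathbf E}_\lambda S(a)\le1$ for all $\lambda$, then $\limsup\log\mathbf E_\theta N(a)/\log\mathbf E_\theta S(a)\le1$ for all $\theta$.*

(ii) *If $\liminf\log\mathbf E_\theta N(a)/\log\mathbf E_\theta S(a)\ge1$ for all $\theta$, then $\liminf\overline{\mathbf E}_\lambda N(a)/\overline{\mathbf E}_\lambda S(a)\ge1$ for all $\lambda$.*

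ASSUMPTION A. For all $\theta\in\Theta$ and $\lambda\in\Lambda$:

(a) $0<I(\lambda,\theta)<\infty$, and $I(\cdot,\theta)$ is continuous;

(b) $\mathbf E_\lambda\bigl|\log\sup_{|\theta'-\theta|\le\delta}f_{\theta'}(X)-\log f_\theta(X)\bigr|\to0$ as $\delta\to0$;

(c) $\mathbf E_\lambda|\log g_{\lambda'}(X)-\log g_\lambda(X)|\to0$ as $\lambda'\to\lambda$.

REMARK. Assumptions A1 and A2 of [7] imply Assumption A. They contain (a), require (b) and (c) in mean square, and further require the log-likelihood ratios to have finite second moments. Thus Theorem 3.1 includes Mei's theorem.

3.1. *Proof of main results.* Call $(\theta,\lambda)$ *matched* if $p(\theta)q(\lambda)=I(\lambda,\theta)$.

LEMMA 3.1. *Every $\theta$ and every $\lambda$ belongs to a matched pair. In particular, $q>0$.*

PROOF. By (b), $I(\lambda,\cdot)$ is lower semicontinuous, so the infimum defining $q(\lambda)$ is attained. This matches $\lambda$.

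Definition 3.2 gives $pq_0\le I$ everywhere, so $q_0\le q$. Given $\theta$, the infimum in that definition is attained at some $\lambda$, by (a). At that point $I=pq_0\le pq\le I$, which matches $\theta$. □

LEMMA 3.2. *For every $\lambda$, as $a\to\infty$, $\overline{\mathbf E}_\lambda T^*(a)\le(1+o(1))a/q(\lambda)$.*

PROOF. Fix $0<r<q(\lambda)$. We first show that

$$\pi_n:=\mathbf P_\lambda\bigl(\log L_{1,n}(\theta)\ge nrp(\theta)\text{ for all }\theta\in\Theta\bigr)\to1.\tag{3.1}$$

For a closed ball $U$ in $\Theta$ and a neighborhood $V$ of $\lambda$, set

$$Y_U=\log\frac{g_\lambda}{\sup_{\theta\in U}f_\theta}-r\sup_Up,\qquad W=\frac1{\eta(V)}\int_V\log\frac{g_{\lambda'}}{g_\lambda}\,\eta(d\lambda').$$

As $U$ shrinks to its center $\theta$, (b) gives $\mathbf E_\lambda Y_U(X)\to I(\lambda,\theta)-rp(\theta)>0$. So $\Theta$ is covered by finitely many balls with $\mathbf E_\lambda Y_U(X)>0$. By (c), we can choose $V$ so that $\mathbf E_\lambda|W(X)|$ is less than each of these means. Restricting the mixture to $V$ and applying Jensen's inequality gives

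$$\log L_{1,n}(\theta)-nrp(\theta)\ge\log\eta(V)+\sum_{i=1}^n(Y_U+W)(X_i)\qquad\text{for all }\theta\in U.$$

Each of the finitely many right-hand sides tends to $+\infty$ almost surely, by the law of large numbers. This proves (3.1).

Now take $n=\lceil a/r\rceil$ and cut the observations from the change-point onward into blocks of length $n$. The blocks are independent of one another and of the past, and each satisfies the condition in (3.1) with probability $\pi_n$. Since $nr\ge a$, the procedure has stopped by the end of the first block that does. Therefore

$$\overline{\mathbf E}_\lambda T^*(a)\le n/\pi_n=(1+o(1))a/r.$$

Let $r\uparrow q(\lambda)$. □

PROOF OF THEOREM 3.1 AND COROLLARY 3.1. Let $S(a)$ be either procedure and let $(\theta,\lambda)$ be matched. When $S(a)$ stops at $n$, some $L_{k,n}(\theta)$ is at least $e^{p(\theta)a}$. Lemma 2.1, Proposition 2.1 and Lemma 3.2, in that order, give

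$$p(\theta)a\le\log\mathbf E_\theta S(a)\le I(\lambda,\theta)\overline{\mathbf E}_\lambda S(a)+K\le(1+o(1))p(\theta)a.$$

All four expressions are therefore asymptotically equal, so $\{S(a)\}$ is asymptotically efficient at every matched pair. By Lemma 3.1, this is the theorem.

At a matched pair, Proposition 2.1 applied to $N(a)$ now gives

$$\frac{\log\mathbf E_\theta N(a)}{\log\mathbf E_\theta S(a)}\le(1+o(1))\frac{\overline{\mathbf E}_\lambda N(a)}{\overline{\mathbf E}_\lambda S(a)}+o(1).$$

Both parts of the corollary follow, again by Lemma 3.1. □

REMARK. Here Proposition 2.1 is needed only to first order. A reader who takes Lorden's classical bound as known, as is done in [7], can omit its proof.

**4. Proof of Theorem 2.1.** Write $M=M(a)$. Since $R_{1,M}\ge e^{I(\lambda,\theta)a}$ on $\{M<\infty\}$, the bound on $\mathbf P_\theta(M<\infty)$ is (1.2) with $k=1$ and $H=1$.

From now on we work under $\mathbf P_\lambda$. The variables $D_i=X_i-b'(\lambda)$ have mean zero, variance $\sigma^2=b''(\lambda)$ and finite fourth moment. With $Z_n=D_1+\cdots+D_n$,

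$$\frac{\log R_{1,n}(\theta,\lambda)}{I(\lambda,\theta)}=n+c(\theta)Z_n,\qquad c(\theta)=\frac{\lambda-\theta}{I(\lambda,\theta)}=\left(b'(\lambda)-\frac{b(\lambda)-b(\theta)}{\lambda-\theta}\right)^{-1}.$$

By strict convexity of $b$, the function $c$ is positive and strictly increasing. Put $c_i=c(\theta_i)$ and $z^-=\max(-z,0)$. Then

$$M=\inf\{n\ge1:n+h(Z_n)\ge a\},\qquad h(z)=\inf_\theta c(\theta)z=c_0z-(c_1-c_0)z^-.$$

The function $h$ vanishes at 0 and has Lipschitz constant $c_1$. For fixed $a$, the bound $\mathbf EZ_n^4=O(n^2)$ gives

$$\mathbf P(M>n)\le\mathbf P(c_1|Z_n|>n-a)=O(n^{-2}),$$

so $\mathbf EM<\infty$. The inequality $n+h(Z_n)\ge a$ holds at $n=M$ and fails at $n=M-1$, even if $M=1$. Hence

$$|M-a+h(Z_M)|\le1+c_1|D_M|.\tag{4.1}$$

For any integer $m\ge0$, the terms of $Z_M-Z_m=\sum_i(\mathbf 1_{\{i\le M\}}-\mathbf 1_{\{i\le m\}})D_i$ are martingale differences. Also $D_M^4\le\sum_{i\le M}D_i^4$. These facts and Wald's equation give

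$$\mathbf E(Z_M-Z_m)^2=\sigma^2\,\mathbf E|M-m|,\qquad\mathbf ED_M^4\le\mathbf ED_1^4\cdot\mathbf EM.\tag{4.2}$$

We use (4.2) twice. With $m=0$, it turns (4.1) into $\mathbf E|M-a|\le B\sqrt{\mathbf EM}$, where $B$ does not depend on $a$. Thus $\mathbf EM=O(a)$ and $\mathbf E|M-a|=O(\sqrt a)$.

With $m=\lceil a\rceil$, it then shows that $\mathbf E|Z_M-Z_m|$ and $\mathbf E|D_M|$ are both $O(a^{1/4})$. So we may replace $Z_M$ by $Z_m$ in (4.1) and take expectations:

$$\mathbf EM=a-\mathbf Eh(Z_m)+O(a^{1/4})=a+(c_1-c_0)\,\mathbf EZ_m^-+O(a^{1/4}).$$

Finally, $Z_m/\sqrt m$ is bounded in $L^2$ and asymptotically $N(0,\sigma^2)$, so $\mathbf EZ_m^-/\sqrt a\to\sigma/\sqrt{2\pi}$. Since $C=(c_1-c_0)\sigma/\sqrt{2\pi}$, the theorem follows. □

REMARK. The set $\Theta$ enters only through $c_0=\inf_\Theta c$ and $c_1=\sup_\Theta c$. The same proof therefore covers the half-open interval of Theorem 2.3 in [7], where $c_0=0$.

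## REFERENCES

[1] Anscombe, F. J. (1952). Large-sample theory of sequential estimation. *Proc. Cambridge Philos. Soc.* **48** 600–607.

[2] Gut, A. (2009). *Stopped Random Walks: Limit Theorems and Applications*, 2nd ed. Springer, New York.

[3] Kiefer, J. and Sacks, J. (1963). Asymptotically optimum sequential inference and design. *Ann. Math. Statist.* **34** 705–750.

[4] Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* **44** 2917–2929.

[5] Liu, J. and Song, Y. (2026). Sequential multiple testing: A second-order asymptotic analysis. arXiv:2603.04685.

[6] Lorden, G. (1971). Procedures for reacting to a change in distribution. *Ann. Math. Statist.* **42** 1897–1908.

[7] Mei, Y. (2006). Sequential change-point detection when unknown parameters are present in the pre-change distribution. *Ann. Statist.* **34** 92–122.

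[8] Moustakides, G. V. (1986). Optimal stopping times for detecting changes in distributions. *Ann. Statist.* **14** 1379–1387.

[9] Nagai, K. and Zhang, C.-H. (2006). Nonlinear renewal theorems for random walks with perturbations of intermediate order. arXiv:math/0611693.

[10] Pollak, M. (1987). Average run lengths of an optimal method of detecting a change in distribution. *Ann. Statist.* **15** 749–779.

[11] Pollak, M. and Tartakovsky, A. G. (2009). Optimality properties of the Shiryaev–Roberts procedure. *Statist. Sinica* **19** 1729–1739.

[12] Ram, A. and Ramdas, A. (2026). Asymptotically optimal sequential change detection for bounded means. arXiv:2602.05272.

[13] Ramdas, A. (2026). A complete characterization of sequential testability and change detectability in i.i.d. models. arXiv:2609.05752.

[14] Shin, J., Ramdas, A. and Rinaldo, A. (2022). E-detectors: A nonparametric framework for sequential change detection. arXiv:2203.03532.

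[15] Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* **20** 595–601.
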